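\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beats}{\succ}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spn}{span}

\title{The Exact Rate of Intransitivity in Random Dice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n$-sided dice whose faces are i.i.d.\ with a non-uniform density and
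conditioned to sum to zero. H\k{a}z{\l}a, Mossel, Ross and Zheng showed, under
moment and continuity assumptions, that three such dice are intransitive with
probability $o(1)$.

First, we prove that this probability is $(\beta+o(1))/n$ and identify the
constant $\beta>0$. The proof needs neither moments nor continuity; for Cauchy
faces it gives $\beta=3\sqrt3/(20\pi)$. More generally, $k$ dice form a given
tournament with $r$ strong components with probability asymptotic to a positive
multiple of $n^{-(k-r)/2}$. The same is true for unconditioned dice, which
answers a question of Coelho et al.

Second, we ask what transitivity itself requires. It holds whenever some
convolution power of the density is bounded and the density of the face-sum at
zero is $e^{-o(\sqrt n)}$. Without boundedness it can fail, even for a smooth
density with all moments finite.
\end{abstract}

\section{Introduction}

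Three dice can beat one another in a cycle. A line of work started by Conrey,
Gabbard, Grant, Liu and Morrison \cite{CGGLM} asks how often this happens when
the dice are random and have many faces. For dice with a prescribed face-sum,
the answer is very sensitive to the law of a face. Uniform faces produce a cycle
with probability tending to $1/4$ \cite{Pol}, while for other sufficiently
regular laws the probability tends to zero \cite{HMRZ}. In this paper we find
how fast it tends to zero, and how much regularity is needed.

\subsection{Intransitive dice: The rate for non-uniform dice}

A \emph{die} is a vector $a\in\R^n$. The \emph{margin} of $a$ against $b$ is
\[
  M(a,b):=\sum_{i,j=1}^n\sgn(a_i-b_j),
\]
and $a$ \emph{beats} $b$, written $a\beats b$, if $M(a,b)>0$. Three dice are
\emph{intransitive} if they form a cycle for this relation, and
\emph{transitive} if it orders them linearly.

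Let $\xi$ be a random variable with law $\mu$, density $f$ and CDF $F$, and let
$p_n$ be the $n$-fold convolution of $f$. If $0<p_n(0)<\infty$, a
\emph{balanced die} consists of $n$ copies of $\xi$ conditioned to have sum
zero. That is, $a_n=-a_1-\dots-a_{n-1}$ and $(a_1,\dots,a_{n-1})$ has density
$f(a_1)\cdots f(a_n)/p_n(0)$. The \emph{score} of a die is
\[
  U(a):=\sum_{i=1}^n\big(F(a_i)-\tfrac12\big).
\]

The main theorem of H\k{a}z{\l}a, Mossel, Ross and Zheng
\cite[Theorem~1.1]{HMRZ} concerns non-uniform laws with mean zero, variance one,
six finite moments, and a bounded density which is supported on a closed interval
and continuous there. It says that the balanced die with the higher score wins
with probability $1-o(1)$, so that three dice are transitive with probability
$1-o(1)$. Its authors expected that a bounded convolution power should suffice.
On the basis of experiments with Cauchy faces, they also suspected that the
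moment and continuity assumptions are unnecessary. Later work on balanced dice
has focused on uniform faces: Cornacchia and H\k{a}z{\l}a \cite{CH} showed that
the tournament is not quasirandom, and Sah and Sawhney \cite{SS} found its limit
in the discrete models. To our knowledge, the order of the probability of
intransitivity was not known for any non-uniform law.

We work under the following condition:
\begin{equation}\label{eq:R}
  \text{some $p_m$ is bounded, and}\qquad
  \limsup_{n\to\infty}\frac{\|p_{\lfloor n/2\rfloor}\|_\infty}{p_n(0)}<\infty.
  \tag{R}
\end{equation}
Gnedenko's local limit theorem \cite[Theorem~4.3.1]{IL} states that if some $p_m$
is bounded and $(\xi_1+\dots+\xi_n)/B_n$ converges in law to a stable law with
density $g$, then $B_np_n(B_nx)\to g(x)$ uniformly in $x$. As $B_n$ is regularly
varying, \eqref{eq:R} follows when $g(0)>0$. So, given a bounded convolution
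power, \eqref{eq:R} holds for every law with mean zero and finite variance. It
also holds for every symmetric law in the domain of attraction of a stable law.

To describe the constant, write $x$ for the identity function and let
$V\subset L^2(\mu)$ be $\spn\{1,x\}$ if $\xi$ has finite variance, and
$\spn\{1\}$ otherwise. Let $\Pi_0$ and $\Pi$ be the orthogonal projections onto
the orthogonal complements of $V$ and of $V+\R F$, respectively. Put
\begin{equation}\label{eq:sigma-tau}
  \sigma^2:=\|\Pi_0F\|_{L^2(\mu)}^2,\qquad
  \tau^2:=\big\|(\Pi\otimes\Pi)\sgn(x-x')\big\|_{L^2(\mu\otimes\mu)}^2 .
\end{equation}
Since $F(\xi)$ is uniform on $[0,1]$, it is an affine function of $\xi$ only if
$\xi$ is uniform on an interval. In all other cases $\sigma>0$. Finally, call $f$
\emph{arithmetic} if there are $\lambda,\kappa\in\R$ and $\Delta>0$ such that
\begin{equation}\label{eq:arith}
  F(\xi)-\lambda\xi-\kappa\in\Delta\Z\quad\text{almost surely.}
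\end{equation}
This is exceptional. The derivative of $F(x)-\lambda x$ vanishes a.e.\ on each of
its level sets, so \eqref{eq:arith} forces $f=\lambda$ a.e.\ on $\{f>0\}$. In
particular, no law covered by \cite[Theorem~1.1]{HMRZ} is arithmetic.

\begin{theorem}\label{thm:main}
Let $a,b,c$ be independent balanced dice. Assume that the law of a face:
\begin{itemize}
\item satisfies \eqref{eq:R};
\item has either mean zero and variance one, or infinite variance;
\item is not uniform on an interval.
\end{itemize}
Then there are $\alpha,\beta\in(0,\infty)$, depending on $f$, such that as
$n\to\infty$:
\begin{enumerate}
\item $\Pr\big[M(a,b)\,(U(a)-U(b))\le0\big]=(\alpha+o(1))\,n^{-1/2}$.
\item $\Pr[a,b,c\text{ are intransitive}]=(\beta+o(1))\,n^{-1}$.
\item If $f$ is not arithmetic, then
\[
  \beta=\frac{\sqrt3\,\tau^2}{16\pi\sigma^2}.
\]
If in addition the variance is infinite, then $\beta=3\sqrt3/(20\pi)$.
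\end{enumerate}
\end{theorem}

Parts 1 and 2 are the sharp forms of the two conclusions of
\cite[Theorem~1.1]{HMRZ}. For Cauchy faces $\beta\approx0.083$, and for Gaussian
faces $\beta\approx1.35$ (Remark~\ref{rem:gauss}). In the arithmetic case $\beta$
is given by \eqref{eq:cD} below, in which an integral becomes a lattice sum.

The exponent is explained by the Hoeffding decomposition of the margin:
\begin{equation}\label{eq:hoeffding}
  \frac{M(a,b)}{n}=2\big(U(a)-U(b)\big)+Q(a,b),\qquad
  Q(a,b):=\frac1n\sum_{i,j=1}^n h(a_i,b_j),
\end{equation}
where $h(x,x'):=\sgn(x-x')-2F(x)+2F(x')$. The scores fluctuate on scale $\sqrt n$
and $Q$ on scale $1$. Score differences cancel around a cycle, so a cycle needs
the three scores to lie within $O(1)$ of each other. This has probability of
order $1/n$. The work lies in finding the law of $Q$ \emph{on this rare event},
which the variance computation of \cite{HMRZ} does not see. We prove a limit
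theorem which is local in the scores and weak in $Q$, together with moment bounds
for $Q$ that remain valid on the rare event.

Several ingredients have precedents. The role of the score is from \cite{HMRZ}.
Even-Zohar, Lakrec and Tessler \cite{ELT} interpreted the cyclic sum of margins
of unconditioned dice as a L\'evy area. Sah and Sawhney \cite{SS} described the
margins of uniform balanced dice by a Gaussian bilinear form attached to a
projection of the sign kernel, and our limit contains a form of the same kind.
The Fourier formula for conditional expectations \cite{Hol} and the use of
band-limited test functions in local limit theorems \cite{Sto} are classical.

\subsection{Intransitive dice: Larger tournaments and unconditioned dice}

Our proof applies to any fixed number of dice. It also applies to \emph{free
dice}, whose faces are i.i.d.\ from an atomless law, with no conditioning. For
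free dice we take $V=\spn\{1\}$ in \eqref{eq:sigma-tau}. An \emph{oriented graph}
is a directed graph with no loops and at most one arc between any two vertices.

\begin{theorem}\label{thm:digraph}
Let $a^{(1)},\dots,a^{(k)}$ be independent dice, either all free, or all balanced
and as in Theorem~\ref{thm:main}. Let $D$ be an oriented graph on $[k]$ with $r$
strongly connected components. There is $c_D\in(0,\infty)$ such that
\[
  \Pr\big[a^{(i)}\beats a^{(j)}\text{ for every arc $i\to j$ of }D\big]
  =(c_D+o(1))\,n^{-(k-r)/2}.
\]
For free dice,
$\Pr[a^{(1)}\beats a^{(2)}\beats a^{(3)}\beats a^{(1)}]\sim 3\sqrt3/(40\pi n)$.
\end{theorem}

Coelho, Franco, Lima, de~Paula, Pimenta, Silva and Ungaretti \cite{CFL}
considered the proportion of ways to distribute $1,\dots,kn$ among $k$ dice so
that $a^{(1)}\beats\dots\beats a^{(k)}\beats a^{(1)}$. They proved that it is
$o(1)$ and $e^{-o(n)}$, and asked for the true rate of decay. This proportion is
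the probability of a $k$-cycle for free dice. By Theorem~\ref{thm:digraph} it is
asymptotic to $c\,n^{-(k-1)/2}$, with $c$ given in \eqref{eq:cycle}.
Theorem~\ref{thm:digraph} should also be compared with the uniform balanced
models of \cite{SS}, where every tournament has positive limiting probability.

\subsection{Intransitive dice: Which assumptions are needed}

If we ask only for transitivity, condition \eqref{eq:R} can be weakened a great
deal.

\begin{theorem}\label{thm:weak}
Assume that $f$ is not uniform on an interval, that some $p_m$ is bounded, and
that $p_n(0)\ge e^{-o(\sqrt n)}$. Then independent balanced dice $a,b,c$ satisfy
$M(a,b)(U(a)-U(b))>0$, and are transitive, with probability $1-o(1)$.
\end{theorem}

For example, the lower bound on $p_n(0)$ holds for every symmetric law with a
bounded convolution power and $\E\log(1+|\xi|)<\infty$ (Remark~\ref{rem:sym}).
On the other hand, boundedness cannot simply be dropped.

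\begin{theorem}\label{thm:counter}
There is a strictly positive $C^\infty$ density with mean zero, variance one and
all moments finite, such that $0<p_n(0)<\infty$ for all $n\ge2$ and three
independent balanced dice satisfy
\[
  \limsup_{n\to\infty}\Pr[a,b,c\text{ are intransitive}]\ge\frac29 .
\]
\end{theorem}

In \cite{HMRZ}, boundedness of $f$ is used in the proof and is presented as a
consequence of the other assumptions. This is correct for compact support.
Theorem~\ref{thm:counter} shows that for unbounded support some such hypothesis
has to be added, as we did in quoting the result.

\paragraph{Organization of the paper}
Theorems~\ref{thm:main} and~\ref{thm:digraph} are proved in
Section~\ref{sec:rate}, Theorem~\ref{thm:weak} in Section~\ref{sec:weak}, and
Theorem~\ref{thm:counter} in Section~\ref{sec:counter}.

\section{The rate of intransitivity}\label{sec:rate}

We treat the balanced and free models together. In the free model we apply $F$ to
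every face, and so assume that $\mu$ is uniform on $[0,1]$. We write $\Pr_n,\E_n$
for independent dice in the model at hand. Plain $\Pr,\E$ refer to i.i.d.\ faces
with law $\mu$, or to Gaussian variables. Constants $c,C>0$ may change from line
to line and never depend on $n$, which is assumed large.

\subsection{Notation}

Let $\Gamma:=\R$ and let $\nu$ be Lebesgue measure, unless the dice are balanced
and $f$ is arithmetic. In that case let $\Delta$ be the largest number for which
\eqref{eq:arith} holds (it exists by Lemma~\ref{lem:norm}). Then let
$\Gamma:=\Delta\Z$, with the discrete topology, and let $\nu$ be $\Delta$ times
counting measure. In all cases $U(a)$ lies almost surely in a deterministic coset
of $\Gamma$, so differences of scores lie in $\Gamma$. A number $T>0$ is
\emph{admissible} if $\Gamma=\R$, or if $\Gamma=\Delta\Z$ and $T=\pi/\Delta$.

\paragraph{The kernel}
A kernel $q(x,x')$ is \emph{degenerate} if its $\mu$-integral in either variable
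is zero. The kernel $h$ is degenerate and $|h|\le1$. The Fourier series of the
sawtooth function gives, in $L^2(\mu\otimes\mu)$,
\begin{equation}\label{eq:series}
  h=\sum_{\ell\ge1}\frac{s_\ell\otimes c_\ell-c_\ell\otimes s_\ell}{\pi\ell},
  \qquad s_\ell:=\sqrt2\sin(2\pi\ell F),\quad c_\ell:=\sqrt2\cos(2\pi\ell F).
\end{equation}
Let $H$ be the integral operator with kernel $h$. It is skew-adjoint,
Hilbert--Schmidt and of infinite rank. Since $I-\Pi$ has finite rank, $\Pi H\Pi$
has the same three properties. Since $\Pi$ annihilates $1$ and $F$, the kernel of
$\Pi H\Pi$ is the one in \eqref{eq:sigma-tau}. Hence there are orthonormal
$e_1,e_2,\ldots$ in the range of $\Pi$ and an infinite sequence $\lambda_\ell>0$
with
\begin{equation}\label{eq:spectral}
  (\Pi\otimes\Pi)h=\sum_{\ell\ge1}\lambda_\ell
  (e_{2\ell-1}\otimes e_{2\ell}-e_{2\ell}\otimes e_{2\ell-1}),\qquad
  2\sum_{\ell\ge1}\lambda_\ell^2=\tau^2 .
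\end{equation}

\paragraph{The Gaussian limit}
Let $Y_1,\dots,Y_k$ be independent centered Gaussian processes indexed by
$L^2(\mu)$, with covariance $\langle\Pi g,\Pi g'\rangle$. Let $\gamma$ be the
density of $N(0,\sigma^2)$, put $\eta:=\Pi_0F/\sigma^2$, and for $z\in\R$ define
\[
  X_i^z(g):=Y_i(g)+z\langle\eta,g\rangle .
\]
Note that $X_i^z(F)=z$. If $z$ is random with density $\gamma$ and independent of
$Y_i$, then $X_i^z$ is centered Gaussian with covariance
$\langle\Pi_0g,\Pi_0g'\rangle$. In other words,
\begin{equation}\label{eq:disint}
  \int_\R e^{\ii uz}\,\gamma(z)\,\E e^{\ii X_i^z(g)}\,dz
  =e^{-\|\Pi_0(uF+g)\|^2/2}.
\end{equation}
For $i\ne j$ and $q=g\otimes g'$ set
$q(X_i^z,X_j^{z'}):=X_i^z(g)X_j^{z'}(g')$, and extend linearly. From
$\E X_i^z(g)^2\le(1+z^2/\sigma^2)\|g\|^2$ and independence we get
\begin{equation}\label{eq:gaussL2}
  \E\,q(X_i^z,X_j^{z'})^2\le(1+z^2/\sigma^2)(1+z'^2/\sigma^2)\|q\|_2^2 ,
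\end{equation}
so the definition extends by continuity to all $q\in L^2(\mu\otimes\mu)$. By
antisymmetry of $h$,
\begin{equation}\label{eq:samez}
  h(X_i^z,X_j^z)=R_{ij}+z(W_i-W_j),
\end{equation}
where $W_i:=Y_i(H\eta)$ and, in terms of the i.i.d.\ standard Gaussians
$G^i_\ell:=Y_i(e_\ell)$,
\[
  R_{ij}:=\sum_{\ell\ge1}\lambda_\ell
  \big(G^i_{2\ell-1}G^j_{2\ell}-G^i_{2\ell}G^j_{2\ell-1}\big).
\]
The variable \eqref{eq:samez} has no atoms. Indeed, given $Y_j$ it is Gaussian,
and its covariance with $G_1^i$ is $\lambda_1G_2^j+z\langle H\eta,e_1\rangle$,
which is almost surely nonzero.

\paragraph{Blocks}
Fix a partition of $[k]$ into $r$ blocks and a root in each block, and put
$d:=k-r$. Let $B(i)$ be the block of $i$. For dice $a^{(1)},\dots,a^{(k)}$ define
\[
  z_B:=\frac{U(\text{root die of }B)}{\sqrt n},\qquad
  y_i:=U(a^{(i)})-\sqrt n\,z_{B(i)},\qquad Q_{ij}:=Q(a^{(i)},a^{(j)}).
\]
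Roots have $y_i=0$, so we regard $y$ as a point of $\Gamma^d$, with the maximum
norm $|y|$. Put $Q^*:=\max_{i\ne j}|Q_{ij}|$. Let $\rho_n$ be $n^{d/2}$ times the
law of $(z,y,(Q_{ij})_{i<j})$. Let $\rho$ be the measure on the same space
$\R^r\times\Gamma^d\times\R^{\binom k2}$ given by
\begin{equation}\label{eq:rho}
  \int\Phi\,d\rho:=\int_{\R^r}\int_{\Gamma^d}
  \E\,\Phi\Big(z,y,\big(h(X_i^{z_{B(i)}},X_j^{z_{B(j)}})\big)_{i<j}\Big)
  \,\nu^{\otimes d}(dy)\prod_B\gamma(z_B)^{|B|}\,dz .
\end{equation}

\subsection{Two propositions, and the proofs of the theorems}

\begin{proposition}\label{prop:moments}
For every $p\ge2$ there is $C$ such that for all $L\ge1$, all $i\ne j$ and all
bounded degenerate kernels $q$, we have $\Pr_n[|y|\le L]\le C(L/\sqrt n)^d$ and
\[
  \E_n\bigg[\Big|\frac1n\sum_{s,t=1}^nq(a_s^{(i)},a_t^{(j)})\Big|^p;\
  |y|\le L\bigg]\le C\Big(\frac L{\sqrt n}\Big)^d\|q\|_p^p .
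\]
\end{proposition}

\begin{proposition}\label{prop:local}
If $E$ is a Borel set on which $|y|$ is bounded and $\rho(\partial E)=0$, then
$\rho_n(E)\to\rho(E)$.
\end{proposition}

Proposition~\ref{prop:moments}, with $q=h$ and $p=d+2$, gives for $L\ge1$
\begin{align}
  \rho_n\big(L<|y|\le kQ^*\big)
  &\le\sum_{j\ge0}\rho_n\big(|y|\le2^{j+1}L,\ Q^*>2^jL/k\big)\nonumber\\
  &\le C\sum_{j\ge0}(2^jL)^{d-p}\le\frac{C}{L^2}.\label{eq:tail}
\end{align}

\begin{proof}[Theorem~\ref{thm:digraph} follows from the propositions]
Take the strong components of $D$ as blocks, and let $\mathcal A$ be the event in
the theorem. On $\mathcal A$, \eqref{eq:hoeffding} gives
$U(a^{(j)})-U(a^{(i)})<Q^*/2$ for every arc $i\to j$. Each vertex is joined to
its root by directed paths in both directions, so $|y|\le kQ^*$ on $\mathcal A$.

Let $E$ be the set of $(z,y,Q)$ such that, for every arc $i\to j$,
\[
  \begin{cases}
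    2(y_i-y_j)+Q_{ij}>0&\text{if }B(i)=B(j),\\
    z_{B(i)}>z_{B(j)}&\text{otherwise},
  \end{cases}
\]
and let $E_L:=E\cap\{|y|\le L\}$. Since \eqref{eq:samez} has no atoms,
$\rho(\partial E_L)=0$. On $\{|y|\le L\}$, the events $\mathcal A$ and $E$ can
differ only if $|z_B-z_{B'}|\le(2L+Q^*)/\sqrt n$ for some $B\ne B'$. For fixed
$\eps>0$ and large $n$, this requires $|z_B-z_{B'}|\le\eps$ or $Q^*\ge1/\eps$.
By the two propositions, the limit superior of the $\rho_n$-measure of this part
of $\{|y|\le L\}$ tends to zero with $\eps$. Therefore
$n^{d/2}\,\Pr_n[\mathcal A,\,|y|\le L]\to\rho(E_L)$, and by \eqref{eq:tail},
\[
  \rho(E_L)\le\liminf_n n^{d/2}\Pr_n[\mathcal A]
  \le\limsup_n n^{d/2}\Pr_n[\mathcal A]\le\rho(E_L)+CL^{-2}.
\]
Letting $L\to\infty$, we obtain
\begin{equation}\label{eq:cD}
  n^{d/2}\,\Pr_n[\mathcal A]\longrightarrow c_D:=\rho(E)<\infty .
\end{equation}

Next we show that $c_D>0$. Number the arcs $1,\dots,N$, and split each $R_{ij}$
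into its first $N$ terms and an independent remainder. Consider the point at
which $G^i_{2\ell-1}=G^j_{2\ell}=K$ if $i\to j$ is the $\ell$th arc, and all other
Gaussians in the first $N$ terms vanish. There the first $N$ terms of $R_{ij}$ sum
to $\lambda_\ell K^2$. Taking $K$ large and a neighborhood of this point, we see
that with positive probability $R_{ij}>1$ for all arcs. So for some $K'$, with
positive probability we have in addition $\max_i|W_i|\le K'$. On this event, by
\eqref{eq:samez}, the inequalities inside the blocks hold for all small enough $z$
and $y$. Small $y$ have positive $\nu^{\otimes d}$-measure. Small $z$ satisfying
the inequalities between blocks have positive Lebesgue measure, because the graph
of strong components is acyclic. Hence $c_D>0$.

Finally, let $\Gamma=\R$ and let $D$ be the cycle $1\to2\to\dots\to k\to1$. A
translation of $y$ removes the terms $z(W_i-W_j)$. The $k$ quantities
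$2(y_i-y_{i+1})+R_{i,i+1}$, with indices mod $k$, have sum
\[
  S_k:=R_{12}+R_{23}+\dots+R_{k1}.
\]
The first $k-1$ of them are affine coordinates for $y$, with Jacobian $2^{k-1}$.
So they are all positive on a simplex of volume
$\max(S_k,0)^{k-1}/(2^{k-1}(k-1)!)$. Reversing the labels shows that $S_k$ is
symmetric, and $\int\gamma^k=k^{-1/2}(2\pi\sigma^2)^{-(k-1)/2}$. Thus
\begin{equation}\label{eq:cycle}
  c_D=\frac{\E|S_k|^{k-1}}{2\sqrt k\,(k-1)!\,(8\pi\sigma^2)^{(k-1)/2}} .
\end{equation}
The variables $R_{12},R_{23},R_{31}$ are uncorrelated, each with second moment
$\tau^2$. For $k=3$ we therefore get $c_D=\sqrt3\,\tau^2/(32\pi\sigma^2)$.

It remains to evaluate this when $V=\spn\{1\}$. Then $\sigma^2=1/12$. The operator
$H$ annihilates constants, and $\|h\|_2^2=1/3$ by \eqref{eq:series}. Compressing a
real skew-adjoint operator $A$ to the orthogonal complement of a unit vector $g$
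lowers its squared Hilbert--Schmidt norm by $2\|Ag\|^2$. For
$g_1:=\sqrt{12}(F-\frac12)$ we have $Hg_1=\sqrt{12}(F^2-F+\frac16)$, whose squared
norm is $1/15$. Hence $\tau^2=\frac13-\frac2{15}=\frac15$ and
$c_D=3\sqrt3/(40\pi)$.
\end{proof}

\begin{proof}[Theorem~\ref{thm:main} follows from the propositions]
Intransitivity is the disjoint union of two equally likely $3$-cycles, so parts 2
and 3 follow from the preceding proof. For part 1, take $k=2$ and a single block
with root $b$, so that $y=U(a)-U(b)$. The event is $E=\{y(2y+Q_{12})\le0\}$. On it
$|y|\le Q^*$, and its boundary is $\rho$-null. By \eqref{eq:tail} and
Proposition~\ref{prop:local}, $\sqrt n\,\Pr_n[E]\to\alpha:=\rho(E)<\infty$. If
$\Gamma=\R$, the section of $E$ in $y$ has length $|Q_{12}|/2$, which is almost
everywhere positive. Otherwise the section contains $0$, an atom of $\nu$. So
$\alpha>0$.
\end{proof}

\begin{remark}\label{rem:gauss}
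Let $f$ be the standard Gaussian density and let $K$ be the operator with kernel
$\sgn(x-x')$. Here $\langle x,g_1\rangle^2=3/\pi$, so
$\sigma^2=\frac1{12}-\frac1{4\pi}$. Let $g_2$ be the normalization of
$x-\langle x,g_1\rangle g_1$. The function $Kg_2$ is even and orthogonal to $1$,
so the compression rule above gives $\tau^2=\frac15-2\|Kg_2\|^2$. Using $Kx=-2f$
and $Kg_1=\sqrt{12}(F^2-F)$, we find
\[
  \tau^2=\frac15-\frac{2}{1-3/\pi}
  \Big(\frac{2}{\sqrt3\,\pi}+\frac6{5\pi}-\frac{6\arccos(1/3)}{\pi^2}\Big)
  \approx0.147,\qquad\beta\approx1.35 .
\]
\end{remark}

\subsection{Proofs of Propositions~\ref{prop:moments} and~\ref{prop:local}}

Both propositions rest on the following lemma about a single die, whose proof we
postpone to Section~\ref{sec:single}. For a bounded measurable function $g$, put
\[
  X_n(g):=\frac1{\sqrt n}\sum_{i=1}^n\big(g(a_i)-\E g(\xi)\big),
\]
so that $U=\sqrt n\,X_n(F)$.

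\begin{lemma}\label{lem:single}
Let $g$ be bounded and real, and let $T$ be admissible.
\begin{enumerate}
\item[(i)] $\E_ne^{\ii X_n(g)}\to e^{-\|\Pi_0g\|^2/2}$.
\item[(ii)] $|\E_ne^{\ii tU+\ii X_n(g)}|\le Ce^{-cnt^2}$ for $|t|\le T$, with
  $c,C$ depending on $g$ and $T$.
\item[(iii)] If $Z\ge0$ is a function of a fixed set of at most $\lceil n/2\rceil$
  faces, then
  \[
    \E_nZ\le C\,\E Z,\qquad
    \sup_{y\in\R}\E_n\big[Z;\,|U-y|\le1\big]\le\frac{C}{\sqrt n}\,\E Z ,
  \]
  with $C$ independent of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Symmetrization and the inequalities of Khintchine and Minkowski give
$\|\sum_i\zeta_i\|_p\le2\sqrt p\,(\sum_i\|\zeta_i\|_p^2)^{1/2}$ for independent
centered $\zeta_i$ and $p\ge2$. Apply this first to the faces of $a$, with $b$
fixed, and then to the faces of $b$. For i.i.d.\ faces, a degenerate kernel $q$
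and any $I,I'\subseteq[n]$, we obtain
\begin{equation}\label{eq:khintchine}
  \Big\|\frac1n\sum_{s\in I,\,t\in I'}q(a_s,b_t)\Big\|_p\le4p\,\|q\|_p .
\end{equation}

Now let $Z\ge0$ depend on at most $\lceil n/2\rceil$ faces of each of the $k$
dice. Condition on the root dice and apply the second bound of
Lemma~\ref{lem:single}(iii) to the other $d$ dice, one at a time, covering a
window of length $2L$ by $O(L)$ unit windows. Then apply the first bound to the
root dice. This gives
\[
  \E_n[Z;\,|y|\le L]\le C(L/\sqrt n)^d\,\E Z .
\]
The first claim is the case $Z=1$. For the second, cut each die into two halves.
The double sum splits into four sums, each involving only one half of each die.
Take $Z$ to be the $p$th power of the absolute value of each of them in turn, and
use \eqref{eq:khintchine}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
\emph{Step 1: one die.} Let $w_0(y):=(\sin^2y+\sin^2(\sqrt2y))/y^2$. This function
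is continuous, strictly positive and $O(y^{-2})$, and its Fourier transform has
compact support. Let $w(y)=w_0(y)e^{\ii vy}$ with $v\in\R$ fixed. There are an
admissible $T$ and a continuous function $\hat w$ such that
\[
  w(y)=\int_{-T}^T\hat w(t)e^{\ii ty}\,dt\quad(y\in\Gamma),\qquad
  2\pi\hat w(0)=\int w\,d\nu .
\]
For $\Gamma=\R$ this is Fourier inversion, and for $\Gamma=\Delta\Z$ we take
$\hat w(t)=\frac\Delta{2\pi}\sum_{y\in\Gamma}w(y)e^{-\ii ty}$. So if $\sqrt n\,z$
lies in the coset of $\Gamma$ that carries $U$, the substitution $t=u/\sqrt n$
gives
\[
  \sqrt n\,\E_n\big[w(U-\sqrt n\,z)e^{\ii X_n(g)}\big]
  =\int_{|u|\le T\sqrt n}e^{-\ii uz}\,\hat w(u/\sqrt n)\,
  \E_ne^{\ii X_n(uF+g)}\,du .
\]
By Lemma~\ref{lem:single}(i) and (ii) and dominated convergence, the integrand
without the factor $e^{-\ii uz}$ converges in $L^1(du)$ to
$\hat w(0)e^{-\|\Pi_0(uF+g)\|^2/2}$. Inverting \eqref{eq:disint}, we conclude that
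\begin{equation}\label{eq:mixed}
  \sqrt n\,\E_n\big[w(U-\sqrt n\,z)e^{\ii X_n(g)}\big]
  =\Big(\int w\,d\nu\Big)\gamma(z)\,\E e^{\ii X_1^z(g)}+o(1),
\end{equation}
uniformly in such $z$. The main term is a bounded continuous function of $z$.

\emph{Step 2: finitely many linear statistics.} Fix a finite set $\mathcal G$ of
bounded functions, and write $X_n^{(i)}$ for the process $X_n$ of the $i$th die.
Consider the finite measure obtained by multiplying the law of
\[
  \big(z,\ y,\ (X_n^{(i)}(g))_{i\in[k],\,g\in\mathcal G}\big)
\]
by $n^{d/2}\prod_iw_0(y_i)$, where the product is over non-roots. Its Fourier
transform at a fixed point has the form
\[
  n^{d/2}\,\E_n\Big[\prod_Be^{\ii u_Bz_B}
  \prod_{i\text{ non-root}}w_i(y_i)\prod_{i\in[k]}e^{\ii X_n^{(i)}(g_i)}\Big],
\]
with $w_i$ as in Step 1 and $g_i\in\spn\mathcal G$. Condition on the root dice and
apply \eqref{eq:mixed} to each of the others. For the root $i$ of a block $B$,
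Lemma~\ref{lem:single}(i) and \eqref{eq:disint} show that
$(z_B,X_n^{(i)}(g_i))$ converges in law to $(z,X_i^z(g_i))$, where $z$ has density
$\gamma$. So the Fourier transform converges to
\[
  \prod_{i\text{ non-root}}\Big(\int w_i\,d\nu\Big)
  \int_{\R^r}\prod_Be^{\ii u_Bz_B}\gamma(z_B)^{|B|}
  \prod_{i\in[k]}\E e^{\ii X_i^{z_{B(i)}}(g_i)}\,dz .
\]
By L\'evy's continuity theorem the measures converge weakly. In the limit,
$(z,y)$ has density $\prod_B\gamma(z_B)^{|B|}\prod_iw_0(y_i)$ with respect to
$dz\,\nu^{\otimes d}(dy)$, and $X_n^{(i)}$ is replaced by $X_i^{z_{B(i)}}$.

\emph{Step 3: the full kernel.} Let $\Phi(z,y,Q)$ be bounded and Lipschitz, and
zero for $|y|>L$. Let $h_J$ be the sum of the first $J$ terms of
\eqref{eq:series}, and define $\rho_n^J$ and $\rho^J$ with $h_J$ in place of $h$.
With this kernel, $Q_{ij}$ is exactly
\[
  \sum_{\ell\le J}\frac{X_n^{(i)}(s_\ell)X_n^{(j)}(c_\ell)
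  -X_n^{(i)}(c_\ell)X_n^{(j)}(s_\ell)}{\pi\ell}.
\]
Since $\Phi/\prod_iw_0(y_i)$ is bounded and continuous, Step 2 gives
$\int\Phi\,d\rho_n^J\to\int\Phi\,d\rho^J$. By Cauchy--Schwarz,
Proposition~\ref{prop:moments} with $q=h-h_J$ and $p=2$, and \eqref{eq:gaussL2},
\[
  \Big|\int\Phi\,d\rho_n-\int\Phi\,d\rho_n^J\Big|
  +\Big|\int\Phi\,d\rho-\int\Phi\,d\rho^J\Big|\le C_\Phi\|h-h_J\|_2 .
\]
Letting $J\to\infty$ gives $\int\Phi\,d\rho_n\to\int\Phi\,d\rho$. Thus
$\chi\rho_n\to\chi\rho$ weakly for every compactly supported Lipschitz function
$\chi(y)\ge0$. Choose $\chi=1$ on $E$ and apply the portmanteau theorem.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:single}}\label{sec:single}

We consider the balanced model first. For a real function $g$ write
\[
  \psi(g):=\E e^{\ii g(\xi)},\qquad\varphi(\theta):=\psi(\theta x),\qquad
  N(g):=\big\|e^{\ii(g(\xi)-g(\xi'))}-1\big\|_2 ,
\]
where $\xi'$ is an independent copy of $\xi$. Then
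\begin{equation}\label{eq:N}
  |\psi(g)|^2=1-\tfrac12N(g)^2,\qquad N(g\pm g')\le N(g)+N(g'),\qquad
  N(g)\le2\|g\|_\infty .
\end{equation}
Fix $m$ with $p_m$ bounded. As $|(fe^{\ii g})^{*m}|\le p_m$, Plancherel's theorem
gives
\begin{equation}\label{eq:planch}
  \int_\R|\psi(\theta x+g)|^{2m}\,d\theta\le2\pi\|p_m\|_\infty
  \quad\text{for every real }g .
\end{equation}
For $n\ge2m$ the function $(fe^{\ii g})^{*n}$ is continuous with integrable
Fourier transform, so
\begin{equation}\label{eq:bartlett}
  \E_n\,e^{\ii\sum_jg(a_j)}=\frac{(fe^{\ii g})^{*n}(0)}{p_n(0)}
  =\frac1{2\pi p_n(0)}\int_\R\psi(\theta x+g)^n\,d\theta .
\end{equation}
Iterating \eqref{eq:R} gives $\|p_{\lfloor n/2^j\rfloor}\|_\infty\le C^jp_n(0)$ as
long as $n/2^j$ exceeds a fixed constant. We use this with $j$ as large as
possible, and also with $j$ fixed, together with
$\int|\varphi|^{2l}\le2\pi\|p_l\|_\infty$. We find, for each $\eps>0$ and large
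$n$,
\begin{equation}\label{eq:doubling}
  p_n(0)\ge n^{-C},\qquad
  \int_\R|\varphi(\theta)|^{\eps n}\,d\theta\le C_\eps\,p_n(0).
\end{equation}

\begin{lemma}\label{lem:norm}
There is $\delta>0$ such that $N(\theta x+tF)\ge c(|\theta|+|t|)$ for
$|\theta|,|t|\le\delta$. If $f$ is arithmetic, there is a largest $\Delta$
satisfying \eqref{eq:arith}. For every admissible $T$ and every $\delta>0$,
\[
  \sup\big\{|\psi(\theta x+tF)|:\ |t|\le T,\
  \max(|\theta|,|t|)\ge\delta\big\}<1 .
\]
\end{lemma}

\begin{proof}
Since $F(\xi)$ is not an affine function of $\xi$, there is $K$ such that it is
not affine on the event $|\xi|\le K$. The quadratic form
\[
  (\theta,t)\mapsto\E\Big[\big(\theta(\xi-\xi')+t(F(\xi)-F(\xi'))\big)^2;\
  |\xi|,|\xi'|\le K\Big]
\]
is then positive definite. The first claim follows from
$|e^{\ii u}-1|\ge2|u|/\pi$ for $|u|\le\pi$.

By \eqref{eq:N}, the set $G:=\{(\theta,t):|\psi(\theta x+tF)|=1\}$ is a closed
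subgroup of $\R^2$, and by the first claim it is discrete. The family
$\{fe^{\ii tF}:|t|\le T\}$ is compact in $L^1(\R)$. So the Riemann--Lebesgue lemma
gives $\psi(\theta x+tF)\to0$ as $|\theta|\to\infty$, uniformly in $|t|\le T$.
Hence each strip $|t|\le T$ contains finitely many points of $G$, and the
projection of $G$ to the $t$-axis is a discrete subgroup of $\R$. It contains
$2\pi/\Delta$ exactly when \eqref{eq:arith} holds with that $\Delta$ for some
$\lambda,\kappa$. So it is $\{0\}$ if $f$ is not arithmetic, and otherwise it is
$(2\pi/\Delta)\Z$ for the largest such $\Delta$. Since $\xi$ has a density, the
only point of $G$ with $t=0$ is the origin. Thus an admissible strip contains no
other point of $G$, and the last claim follows from continuity and the decay in
$\theta$.
\end{proof}

\paragraph{Two bounds on the integrand}
Fix a bounded $g$, which we may assume has mean zero, and put
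$\psi_n(\theta,t):=\psi(\theta x+tF+g/\sqrt n)$. Take $\delta$ as in
Lemma~\ref{lem:norm}, so small that $|\varphi(\theta)|^2\ge1/2$ for
$|\theta|\le\delta$. For $|\theta|,|t|\le\delta$, that lemma and \eqref{eq:N} give
\[
  N(\theta x)+|t|\le N(\theta x+tF)+3|t|\le CN(\theta x+tF)
  \le CN(\theta x+tF+g/\sqrt n)+\frac C{\sqrt n}.
\]
Square this, and use $|\psi|^n\le e^{-nN^2/4}$ together with
$e^{-(1-|\varphi|^2)}\le|\varphi|$, which holds when $|\varphi|^2\ge1/2$. We obtain
\begin{equation}\label{eq:inner}
  |\psi_n(\theta,t)|^n\le C\,|\varphi(\theta)|^{cn}e^{-cnt^2}
  \qquad(|\theta|,|t|\le\delta).
\end{equation}
On the rest of the strip $|t|\le T$, Lemma~\ref{lem:norm} gives $|\psi_n|\le1-c$
for large $n$, because adding $g/\sqrt n$ changes $\psi$ by at most
$\|g\|_\infty/\sqrt n$. Together with \eqref{eq:planch}, this yields
\begin{equation}\label{eq:outer}
  \int_{\{\theta:\,\max(|\theta|,|t|)>\delta\}}|\psi_n(\theta,t)|^n\,d\theta
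  \le Ce^{-cn}\qquad(|t|\le T).
\end{equation}

\paragraph{Proof of (ii)}
By \eqref{eq:inner}, \eqref{eq:outer} and \eqref{eq:doubling},
\begin{equation}\label{eq:slice}
  \int_\R|\psi_n(\theta,t)|^n\,d\theta\le C\,p_n(0)\,e^{-cnt^2}\qquad(|t|\le T).
\end{equation}
Now apply \eqref{eq:bartlett}.

\paragraph{Proof of (iii)}
Let $l:=\lfloor n/2\rfloor$. By exchangeability we may assume that $Z$ depends on
the first $n-l$ faces. Let $S'$ be their sum and $U'$ their contribution to $U$.
Their law under $\Pr_n$ has density $p_l(-S')/p_n(0)$ with respect to
$\mu^{\otimes(n-l)}$. This is bounded by \eqref{eq:R}, which proves the first
inequality.

For the second, fix an admissible $T$ and let
$v(y):=2(\sin(\eps y)/(\eps y))^2$ with $\eps:=\min(1,T/2)$. Then $v\ge0$, and
$v\ge1$ on $[-1,1]$. Also $v(y)=\int_{-T}^T\hat v(t)e^{\ii ty}dt$ with $\hat v$
bounded. Integrating out the last $l$ faces,
\[
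  \E_n[Zv(U-y)]=\frac1{p_n(0)}\,\E\Big[Z\int_{-T}^T\hat v(t)\,
  e^{\ii t(U'-l/2-y)}\,(fe^{\ii tF})^{*l}(-S')\,dt\Big].
\]
By Fourier inversion and \eqref{eq:slice}, with $l$ in place of $n$ and $g=0$, the
inner integral is at most $Cp_l(0)/\sqrt l$ in absolute value. By \eqref{eq:R},
this is at most $Cp_n(0)/\sqrt n$.

\paragraph{Proof of (i) for finite variance}
Put $\theta=u/\sqrt n$. By the central limit theorem,
\[
  \psi_n(u/\sqrt n,0)^n\to e^{-\|ux+g\|^2/2}
  =e^{-(u+\langle x,g\rangle)^2/2}\,e^{-\|\Pi_0g\|^2/2}.
\]
For $|u|\le\delta\sqrt n$, the left side is at most $Ce^{-cu^2}$ in absolute
value, by \eqref{eq:inner} and Lemma~\ref{lem:norm}. With \eqref{eq:outer}, we get
$\sqrt n\int\psi_n(\theta,0)^nd\theta\to\sqrt{2\pi}\,e^{-\|\Pi_0g\|^2/2}$. Divide
by the same relation for $g=0$ and use \eqref{eq:bartlett}.

\paragraph{Proof of (i) for infinite variance}
Here $\Pi_0g=g$, and we must show that the conditioning has no effect in the
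limit. For fixed $L$ let
\[
  I_n:=\big\{|\theta|\le\delta:\ n(1-|\varphi(\theta)|^2)\le L\big\}.
\]
For $|\theta|\le\delta$ outside $I_n$ we have
$|\varphi(\theta)|^{cn}\le e^{-cL/4}|\varphi(\theta)|^{cn/2}$. So
\eqref{eq:inner}, \eqref{eq:outer} and \eqref{eq:doubling} give
\begin{equation}\label{eq:offI}
  \int_{\R\setminus I_n}\big(|\psi_n(\theta,0)|^n+|\varphi(\theta)|^n\big)d\theta
  \le\big(Ce^{-cL}+o(1)\big)p_n(0),
\end{equation}
with $c,C$ independent of $L$.

By Lemma~\ref{lem:norm}, $\theta\to0$ uniformly on $I_n$. By Fatou's lemma and the
infinite variance,
\[
  \frac{1-|\varphi(\theta)|^2}{\theta^2}
  =\E\,\frac{1-\cos\theta(\xi-\xi')}{\theta^2}\longrightarrow\infty
  \qquad(\theta\to0).
\]
Hence even $\sqrt n\,\theta\to0$ uniformly on $I_n$. For mean-zero
$g'\in L^2(\mu)$ define
\[
  \Lambda_{n,\theta}(g'):=\sqrt n\,\E\big[g'(\xi)e^{\ii\theta\xi}\big]
  =\sqrt n\,\E\big[g'(\xi)\big(e^{\ii\theta\xi}-\varphi(\theta)\big)\big].
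\]
On $I_n$, Cauchy--Schwarz gives $|\Lambda_{n,\theta}(g')|\le\sqrt L\,\|g'\|$. If
$g'$ is also bounded with compact support, then
$|\Lambda_{n,\theta}(g')|\le C_{g'}\sqrt n\,|\theta|$. Such functions are dense
among the mean-zero ones, so $\Lambda_{n,\theta}(g)\to0$ uniformly on $I_n$.
Expanding $e^{\ii g/\sqrt n}$, we get, uniformly on $I_n$,
\begin{align*}
  \psi_n(\theta,0)&=\varphi(\theta)+\frac{\ii\Lambda_{n,\theta}(g)}n
  -\frac{\E[g(\xi)^2e^{\ii\theta\xi}]}{2n}+O(n^{-3/2})\\
  &=\varphi(\theta)\Big(1-\frac{\|g\|^2+o(1)}{2n}\Big).
\end{align*}
Thus $\psi_n(\theta,0)^n=\varphi(\theta)^n(e^{-\|g\|^2/2}+o(1))$ on $I_n$. Recall
that $\int\varphi^n=2\pi p_n(0)$ and $\int|\varphi|^n\le Cp_n(0)$. By
\eqref{eq:bartlett} and \eqref{eq:offI},
\[
  \limsup_{n\to\infty}\big|\E_ne^{\ii X_n(g)}-e^{-\|g\|^2/2}\big|\le Ce^{-cL},
\]
and we let $L\to\infty$.

\paragraph{The free model}
Part (i) is the central limit theorem. Since $F(\xi)$ is uniform,
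$N(tF)\ge c|t|$ on $[-T,T]$ for every $T$. By \eqref{eq:N},
$N(tF+g/\sqrt n)^2\ge ct^2-C/n$, which gives (ii). In (iii) the first inequality
is trivial. For the second, the conditional expectation of $v(U-y)$ given the
first $n-l$ faces is at most $C\int_{-T}^T|\psi(tF)|^ldt\le C/\sqrt n$. \qed

\section{Transitivity under a weak assumption}\label{sec:weak}

In this section we prove Theorem~\ref{thm:weak}. We show that $Q$ is small
compared with $\sqrt n$ and that $U$ is anti-concentrated on that scale. For the
second part we follow the idea of \cite{HMRZ} of conditioning on sums of pairs of
faces. Pairs do not suffice for a general density, so we use longer groups.

\begin{lemma}\label{lem:groups}
If $f$ is not uniform on an interval, there is $r$ such that
$F(\xi_1)+\dots+F(\xi_r)$ is not almost surely a function of
$\xi_1+\dots+\xi_r$, where the $\xi_i$ are i.i.d.\ with density $f$.
\end{lemma}

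\begin{proof}
As $F$ is not affine on the support of $\mu$, the support contains points
$x_1<x_2<x_3$ such that, writing $x_2=\lambda x_1+(1-\lambda)x_3$,
\[
  3\delta:=|F(x_2)-\lambda F(x_1)-(1-\lambda)F(x_3)|>0 .
\]
Take small disjoint open intervals $I_i\ni x_i$ and put
$g_i:=\min(f,1)\mathbf 1_{I_i}$. The function $g_i*g_i$ is continuous and not
identically zero, so it is positive at $2x_i'$ for some rational $x_i'\in I_i$.
Write $x_2'=(j/l)x_1'+(1-j/l)x_3'$ with integers $0<j<l$, and let $r:=2l$.

Consider two events. In the first, all $\xi_i$ lie in $I_2$. In the second, the
first $2j$ lie in $I_1$ and the others lie in $I_3$. Restricted to these events,
the law of $\sum\xi_i$ has density at least $g_2^{*2l}$ and
$g_1^{*2j}*g_3^{*2(l-j)}$, respectively. Both functions are continuous and
positive at $rx_2'$. If the intervals are small enough, then $r^{-1}\sum F(\xi_i)$
is within $\delta$ of $F(x_2)$ on the first event, and within $\delta$ of
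$\lambda F(x_1)+(1-\lambda)F(x_3)$ on the second. These two ranges are disjoint,
so no function of the sum can equal $\sum F(\xi_i)$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Fix $m$ with $p_m$ bounded, and fix $\eps>0$. The first $n-m$ faces of a balanced
die have density at most
\begin{equation}\label{eq:cost}
  \|p_m\|_\infty/p_n(0)\le e^{o(\sqrt n)}
\end{equation}
with respect to $\mu^{\otimes(n-m)}$. Let $Q'$ be the part of $Q(a,b)$ involving
only these faces of $a$ and $b$. Then $|Q-Q'|\le2m$. By \eqref{eq:khintchine} and
Markov's inequality with $p=t/(4e)$, i.i.d.\ faces satisfy
$\Pr[|Q'|>t]\le e^{-t/(4e)}$ for $t\ge8e$. Applying \eqref{eq:cost} to both dice,
we get
\begin{equation}\label{eq:Qsmall}
  \Pr_n\big[|Q(a,b)|>\eps\sqrt n\big]\to0 .
\end{equation}

Take $r$ from Lemma~\ref{lem:groups}. Divide the first $rJ$ faces of $a$ into
$J:=\lfloor(n-m)/r\rfloor$ groups of size $r$, with sums $D_1,\dots,D_J$. Let
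\[
  v(s):=\Var\Big[\sum_{i\le r}F(\xi_i)\Bigm|\sum_{i\le r}\xi_i=s\Big]\in[0,r^2].
\]
For i.i.d.\ faces, $v(D_1)$ has positive mean, so Hoeffding's inequality gives
$\sum_jv(D_j)\ge cn$ except with probability $e^{-c'n}$. By \eqref{eq:cost}, the
same inequality holds with $\Pr_n$-probability $1-o(1)$.

Now condition on $D_1,\dots,D_J$ and on the faces outside the groups. The
constraint on the face-sum involves only these variables. So the groups become
independent, each distributed as $r$ i.i.d.\ faces given their sum. Up to a
constant, $U(a)$ is then a sum of independent bounded variables with total
variance $\sum_jv(D_j)$. The Berry--Esseen theorem gives
\[
  \sup_y\Pr_n\big[|U(a)-y|\le\eps\sqrt n\big]\le C\eps+o(1),
\]
with $C$ independent of $\eps$.

By \eqref{eq:hoeffding}, $M(a,b)(U(a)-U(b))\le0$ implies
$|U(a)-U(b)|\le|Q(a,b)|/2$. By \eqref{eq:Qsmall} and the independence of $a$ and
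$b$, this has probability at most $C\eps+o(1)$, and $\eps$ is arbitrary. If it
occurs for none of the three pairs, then the scores are distinct and order the
dice.
\end{proof}

\begin{remark}\label{rem:sym}
Suppose that $f$ is symmetric, some $p_m$ is bounded, and
$\Pr[|\xi|>K]=o(1/\log K)$, as is the case when $\E\log(1+|\xi|)<\infty$. For even
$n$, Cauchy--Schwarz on $[-nK/2,nK/2]$ gives
\[
  p_n(0)=\|p_{n/2}\|_2^2\ge\frac{\Pr[|\xi|\le K]^n}{nK}.
\]
Taking $K=e^{\eps\sqrt n}$ with $\eps$ arbitrarily small shows that
$p_n(0)\ge e^{-o(\sqrt n)}$. For odd $n$, note that $\varphi$ is real,
$\inf\varphi>-1$, and $\varphi^n\ge\varphi^{n+1}$ wherever $\varphi\ge0$. Fourier
inversion and \eqref{eq:planch} then give $p_n(0)\ge p_{n+1}(0)-Ce^{-cn}$. So
Theorem~\ref{thm:weak} applies to every such non-uniform law.
\end{remark}

\section{Intransitivity for an unbounded density}\label{sec:counter}

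In this section we prove Theorem~\ref{thm:counter}. We add to a Gaussian density a
sequence of very narrow spikes. They are placed so that, for certain $n$, a
balanced die is almost always a perturbation of one of three fixed intransitive
dice.

\paragraph{Three rigid dice}
The dice $(-3,-1,4)$, $(-4,1,3)$ and $(-2,0,2)$ have face-sum zero and form a
cycle, with each margin equal to $1$. Fix an increasing sequence of large integers
$m_j$, $j\ge1$, and put $n_j:=3m_j+1$. Perturb the first two values $v_1,v_2$ of
each die slightly, so that the six resulting numbers are linearly independent over
$\mathbb Q$. Replace the third value by $v_3:=-m_j(v_1+v_2)/(m_j+1)$, and give
$v_1,v_2,v_3$ the multiplicities $m_j,m_j,m_j+1$. We obtain three $n_j$-sided dice
with face-sum zero. The order of the nine values is unchanged, so the margins are
$m_j^2+O(m_j)$ and the dice still form a cycle. The nine values are nonzero, and
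we rescale them so that all have absolute value greater than $j+1$. Call the
resulting set $S_j$.

Suppose that a multiset of elements of $S_j$ has sum zero. By linear independence,
its multiplicities on the three values of each die are proportional to
$(m_j,m_j,m_j+1)$. Since $m_j$ and $m_j+1$ are coprime, they are an integer
multiple of this vector. Therefore \emph{the only nonempty multisets of at most
$n_j$ elements of $S_j$ with sum zero are the three dice.}

\paragraph{The spikes}
Let $\zeta$ be a smooth even probability density which is positive exactly on
$(-1,1)$. Let $\eps_j\in(0,1)$ be so small that the gaps in $S_j$ exceed
$2\eps_j$, and every nonzero sum of at most $n_j$ elements of $S_j$ exceeds
$n_j\eps_j$ in absolute value. Let $f_j$ be the density of a uniformly chosen face
of a uniformly chosen one of the three dice, plus $\eps_j$ times an independent
variable with density $\zeta$. Then $f_j$ is smooth, has mean zero, and vanishes
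on $[-j,j]$. By the preceding paragraph,
\begin{equation}\label{eq:pure}
  f_j^{*n}(0)=0\quad(n<n_j),\qquad f_j^{*n_j}(0)=\kappa_j/\eps_j ,
\end{equation}
where $\kappa_j>0$ does not depend on $\eps_j$. A balanced $n_j$-sided die with
face density $f_j$ is one of the three dice, with its faces permuted and each
moved by at most $\eps_j$. The three are equally likely, since they have the same
multiplicities. Such perturbations preserve the cycle. So three independent
balanced $f_j$-dice with $n_j$ sides are intransitive with probability at least
$3!/3^3=2/9$.

\paragraph{The density}
Let $f_0$ be the standard Gaussian density and $w_0:=1$, and put
$K_j:=\max(1,\|f_0\|_\infty,\dots,\|f_j\|_\infty)$. For $j=1,2,\ldots$ in turn,
choose $w_j>0$ with
\[
  w_jK_{j-1}\le2^{-j},\qquad w_j\Big(1+\max_{v\in S_j}|v|\Big)^j\le2^{-j},
\]
and then choose $\eps_j$ as above and so small that
\begin{equation}\label{eq:dominate}
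  w_j^{n_j}\kappa_j/\eps_j\ge j\,\big(n_j2^{n_j}+2K_{j-1}\big).
\end{equation}
Let $f$ be proportional to $\sum_{j\ge0}w_jf_j$. The sum is locally finite, so $f$
is smooth. It is positive and has mean zero, and all its moments are finite. A
final rescaling makes the variance one and changes nothing else.

For $n\ge2$, expand $(\sum_jw_jf_j)^{*n}(0)$ as a sum over index sequences
$(j_1,\dots,j_n)$. Consider a non-constant sequence with largest index $J$. One of
its factors has smaller index, so $f_{j_1}*\dots*f_{j_n}\le K_{J-1}$. Since
$\sum_jw_j\le2$, all non-constant sequences together contribute at most
\[
  \sum_{J\ge1}n\,w_J\,2^{n-1}K_{J-1}\le n2^n .
\]
By \eqref{eq:pure}, only finitely many constant sequences contribute. Hence
$0<p_n(0)<\infty$.

Now take $n=n_j$. The constant sequences with index above $j$ contribute nothing,
and those with index below $j$ contribute at most $2K_{j-1}$. By
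\eqref{eq:dominate}, the sequence $(j,\dots,j)$ carries a fraction at least
$j/(j+1)$ of $p_n(0)$. The law of a balanced $f$-die is therefore a mixture which
gives weight at least $j/(j+1)$ to the law of a balanced $f_j$-die. It follows
that
\[
  \Pr_{n_j}[a,b,c\text{ are intransitive}]\ge\frac29\Big(\frac j{j+1}\Big)^3 ,
\]
which proves the theorem. \qed

\end{document}
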